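\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Lbar}{\overline{\mathbb{L}}}
\newcommand{\scat}{\mathscr{S}^{\mathbb{L}}_{\mathbb{P}}}
\newcommand{\sscat}{\mathscr{M}^{\mathbb{L}}_{\mathbb{P}}}
\newcommand{\ctbl}{\mathscr{C}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\her}{^{\downarrow}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\On}{\mathrm{On}}
\newcommand{\Qhat}{2^{<\omega}_{\perp}}

\begin{document}

\title[Better-quasi-ordering $\sigma$-scattered partial orders]{A short proof that $\sigma$-scattered partial orders are better-quasi-ordered}
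\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McKay proved that well-behaved classes $\LL$ of linear orders and $\PP$ of partial orders determine a well-behaved class $\sscat$ of $\sigma$-scattered partial orders. In particular, this class is better-quasi-ordered under embeddability. We give a short proof whose only inputs from better-quasi-order theory are the clopen Ramsey theorem and the minimal bad array lemma. The main step is to pair the nodes of a decomposition tree with ordinals, which lets the ordinary minimal bad array argument run on trees with infinite branches.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Nash-Williams introduced better-quasi-orders (bqos) to study infinite trees and transfinite sequences \cite{NW65,NW68}. Laver then showed that the $\sigma$-scattered linear orders and the $\sigma$-scattered trees are bqo under embeddability \cite{Laver71,Laver78}. Corominas did the same for countable trees whose chains need not be well-ordered \cite{Corominas}, and Thomass\'e for countable $N$-free partial orders \cite{Thomasse}. Such results are most useful in a strong form, studied by K\v{r}\'{\i}\v{z} \cite{Kriz}: a class is \emph{well-behaved} if from every bad array of coloured members one can extract a bad array of their colours.

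McKay \cite{McKay,Thesis} found a common framework for these theorems. Let $\LL$ be a class of linear orders, $\Lbar$ its closure under sums, and $\PP$ a class of partial orders. The class $\scat$ of `scattered' partial orders consists of those whose indecomposable suborders lie in $\PP$, whose chains of intervals have order types in $\Lbar$, and which omit three orders built on the binary tree. The class $\sscat$ of `$\sigma$-scattered' partial orders consists of the limits of countably many successive substitutions of scattered orders for points (see Definition \ref{def:classes}). The main theorem of \cite{McKay}, which is our Theorem \ref{thm:main}, reads:
\begin{center}
\emph{If $\LL$ and $\PP$ are well-behaved, then so is $\sscat$.}
\end{center}

The original proof extends Pouzet's operator algebras \cite{Pouzet} to allow iteration along linear orders and countable limits, and codes the resulting objects by structured trees whose chains need not be well-ordered. These trees are shown to be well-behaved by a further operator construction, which rests on K\v{r}\'{\i}\v{z}'s theorem about structured trees of height at most $\omega$. Finally, $\scat$ is analysed through five `pathological' structured trees.

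Our proof uses two operations on classes of partial orders instead. The class $\Sigma(\KK)$ consists of the orders that can be broken into points by repeatedly writing them as sums over members of $\KK$, each point being isolated after finitely many steps. The class $\LL\ltimes\KK$ consists of the orders made of layers from $\KK$, arranged along a member of $\LL$, in which no point distinguishes between points of later layers. Both operations preserve well-behavedness. Writing $C_3$ for the three-element chain and $\ctbl$ for the class of countable linear orders, we show that members of $\Lbar$ and of $\ctbl$ embed in members of $\Sigma(\LL\cup\{C_3\})$, and that
\[
\scat\subseteq\Sigma(\Lbar\ltimes\PP),\qquad \sscat\subseteq\Sigma(\ctbl\ltimes\scat).
\]
The theorem follows at once. We assume none of the theorems on trees, sequences or linear orders mentioned above.

That $\Sigma$ preserves well-behavedness is in substance a case of K\v{r}\'{\i}\v{z}'s theorem, which he obtained by his method of `extensions'. We prove it in about a page from the standard minimal bad array lemma. The obstacle is that passing to a subtree is not a well-founded operation. We therefore approximate embeddability by relations $\leq_\alpha$, in the manner of Scott's analysis of isomorphism \cite{Scott}, and minimise over pairs consisting of a node and an ordinal. We have not seen this argument elsewhere. Several other ingredients are adapted from \cite{McKay}: layered orders are an unpointed form of the orders $H_\eta$ used there, and cutting an order along a maximal chain of intervals is McKay's idea, building on \cite{Thomasse}. Similar sums over labelled chains occur for cographs; see \cite{HPW}. What is shorter here is the passage from these chains to the three forbidden orders, which we make directly inside the partial order.

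Section \ref{sec:prelim} fixes the definitions. Sections \ref{sec:trees} and \ref{sec:layers} treat $\Sigma$ and $\ltimes$. Section \ref{sec:scattered} proves the two displayed inclusions and the main theorem. Section \ref{sec:cors} derives the result for countable partial orders and relaxes the condition on chains of intervals.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic bqo theory}

For infinite $M\subseteq\omega$, let $[M]^\omega$ be the space of infinite subsets of $M$ with the product topology. For $A\in[M]^\omega$ put $A^+=A\setminus\{\min A\}$.

\begin{defn}
Let $Q$ be a quasi-order. A \emph{$Q$-array} is a locally constant map $f\colon[M]^\omega\to Q$. It is \emph{bad} if $f(A)\not\leq f(A^+)$ for all $A\in[M]^\omega$. If no $Q$-array is bad, then $Q$ is \emph{bqo}.
\end{defn}

An array has countable range, and anything chosen as a function of $f(A)$ and $f(A^+)$ is again locally constant in $A$. To \emph{restrict} an array is to replace $M$ by an infinite subset; this preserves badness. We quote two standard results.

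\begin{thm}[Clopen Ramsey theorem; see \cite{GP}]\label{thm:ramsey}
A locally constant map from $[M]^\omega$ to a finite set is constant on $[N]^\omega$ for some infinite $N\subseteq M$.
\end{thm}

\begin{thm}[Minimal bad array lemma \cite{NW65,Laver78,Simpson}]\label{thm:mba}
Let $W$ be a quasi-ordered set, and let $\prec$ be a well-founded strict partial order on $W$ such that $v\prec w$ implies $v\leq w$. For every bad $f\colon[M]^\omega\to W$ there is a bad $g\colon[N]^\omega\to W$, with $N\subseteq M$ and $g(A)\preceq f(A)$ for all $A\in[N]^\omega$, which is \emph{minimal}: there is no bad $h\colon[N']^\omega\to W$ with $N'\subseteq N$ and $h(A)\prec g(A)$ for all $A\in[N']^\omega$.
\end{thm}

This form of the lemma, for locally constant arrays, is called `Simpson's version' in \cite{FPS}. Restrictions of a minimal bad array are clearly minimal.

\subsection{Partial orders}

The \emph{relation} of a point $x$ of a partial order to a different point $y$ is one of $<$, $>$ and $\perp$ (incomparable). An \emph{embedding} is an injection preserving these three relations.

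\begin{defn}
Let $\KK$ be a class of partial orders and $Q$ a quasi-order. Then $\KK(Q)$ is the class of members $X$ of $\KK$ equipped with a \emph{colouring} $c\colon X\to Q$. We put $X\leq Y$ if there is an embedding $e\colon X\to Y$ with $c(x)\leq c(e(x))$ for all $x\in X$.

The class $\KK$ is \emph{well-behaved} if for every $Q$, every bad $f\colon[M]^\omega\to\KK(Q)$ has a \emph{witness}: a bad $g\colon[N]^\omega\to Q$ with $N\subseteq M$ such that each $g(A)$ is the colour of a point of $f(A)$.
\end{defn}

If $\KK$ is well-behaved and $Q$ is bqo, then $\KK(Q)$ is bqo. In particular $\KK$ is bqo. Write $\KK\her$ for the class of partial orders, possibly empty, that embed in a member of $\KK$.

\begin{lemma}\label{lem:basic}
If $\KK$ and $\KK'$ are well-behaved, then so are $\KK\cup\KK'$, $\KK\her$ and every subclass of $\KK$. If $P$ is a finite partial order, then $\{P\}$ is well-behaved.
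\end{lemma}

\begin{proof}
Subclasses are trivial, and unions follow from Theorem \ref{thm:ramsey}.

Given a bad $\KK\her(Q)$-array, extend each of its values to a member of $\KK$, giving the new points a new colour $-\infty$ strictly below all of $Q$. An embedding of the extended coloured orders sends old points to old points, so the new array is bad. A witness for it cannot take the value $-\infty$, so it is a witness for the original array.

Given a bad array of colourings $c_A$ of $P$, restrict so that the set $\{p\in P: c_A(p)\not\leq c_{A^+}(p)\}$ does not depend on $A$. This set is non-empty by badness, and any $p$ in it gives a witness $A\mapsto c_A(p)$.
\end{proof}

\begin{defn}
An \emph{interval} of a partial order $X$ is a non-empty set $I\subseteq X$ such that each point outside $I$ has the same relation to all points of $I$. A non-empty $X$ is \emph{indecomposable} if its only intervals are $X$ and the singletons. The \emph{sum} $\sum_{p\in P}X_p$ of partial orders $X_p$ over a partial order $P$ is their disjoint union, where each $X_p$ keeps its order and, for $p\neq q$, points of $X_p$ are related to points of $X_q$ as $p$ is to $q$.
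\end{defn}

We use the following immediate facts without comment. A non-empty intersection of intervals is an interval. So is the union of a non-empty family of intervals that is a chain or has a common point. The intervals of an interval $I$ of $X$ are the intervals of $X$ contained in $I$. If $I$ and $J$ are disjoint intervals, then the relation of a point of $I$ to a point of $J$ is always the same. Hence a partition of $X$ into intervals is itself a partial order, the \emph{quotient}. The quotient embeds in $X$, and $X$ is the sum of the parts over it. The union of an interval of the quotient is an interval of $X$.

For a class $\LL$ of linear orders, $\Lbar$ is the least class that contains $\LL$ and the finite linear orders, and contains $\sum_{l\in L}L_l$ whenever it contains $L$ and every $L_l$.

\section{Decomposition trees}\label{sec:trees}

\subsection{Iterated sums}

\begin{defn}
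A \emph{decomposition tree} of a non-empty partial order $X$ is a set of intervals of $X$, called \emph{nodes}, such that
\begin{itemize}
\item $X$ and all its singletons are nodes;
\item any two nodes are disjoint or comparable under inclusion;
\item each point lies in only finitely many nodes.
\end{itemize}
A node $I$ with $|I|>1$ is partitioned by its \emph{children}, the maximal nodes properly contained in it. We denote the quotient by $\ch(I)$. Let $\Sigma(\KK)$ be the class of partial orders having a decomposition tree in which every $\ch(I)$ belongs to $\KK\her$.
\end{defn}

A decomposition tree may have infinite branches, but no point lies in all the nodes of such a branch.

\begin{lemma}\label{lem:sums}
The class $\Sigma(\KK)$ contains the one-point orders and the non-empty members of $\KK\her$. If it contains $P$ and every $X_p$, then it contains $\sum_{p\in P}X_p$.
\end{lemma}

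\begin{proof}
For the first statement, take the whole order and its singletons as nodes. For the second, take the nodes of the trees of the $X_p$ together with the sets $\bigcup_{p\in I}X_p$, where $I$ is a node of the tree of $P$.
\end{proof}

\subsection{Iterated sums are well-behaved}

\begin{thm}\label{thm:sigma}
If $\KK$ is well-behaved, then so is $\Sigma(\KK)$.
\end{thm}

\begin{proof}
Let $f$ be a bad $\Sigma(\KK)(Q)$-array. We may assume that distinct values of $f$ are disjoint. Fix a decomposition tree with quotients in $\KK\her$ for each value, and let $T$ be the set of all nodes of these trees. We regard each node as a coloured partial order.

\medskip\noindent\emph{Step 1: approximating embeddability.} Define relations $\leq_\alpha$ and $\to_\alpha$ on $T$ by recursion on the ordinal $\alpha$.
\begin{itemize}
\item $I\leq_\alpha J$ if for every $\beta<\alpha$ and every node $I'\subseteq I$ there is a node $J'\subseteq J$ with $I'\to_\beta J'$.
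\item $I\to_\alpha J$ if either $I=\{x\}$, $J=\{y\}$ and $c(x)\leq c(y)$, or neither node is a singleton and there is an embedding $\varphi\colon\ch(I)\to\ch(J)$ with $K\leq_\alpha\varphi(K)$ for all $K\in\ch(I)$.
\end{itemize}
By induction on $\alpha$, both relations are reflexive and transitive, and $I\subseteq J$ implies $I\leq_\alpha J$. The relations $\leq_\alpha$ decrease as $\alpha$ grows. Since $T$ is a set, there is an ordinal $\theta$ for which $\leq_\theta$ and $\leq_{\theta+1}$ coincide. Thus
\begin{equation}\label{eq:stable}
\text{if } I\leq_\theta J, \text{ then } I\to_\theta J' \text{ for some node } J'\subseteq J.
\end{equation}

We claim that $I\leq_\theta J$ implies $I\leq J$ as coloured partial orders. Working down from $I$, we choose for each node $K\subseteq I$ a node $K^*\subseteq J$ with $K\to_\theta K^*$. First choose $I^*$ by \eqref{eq:stable}. If $K^*$ has been chosen and $|K|>1$, let $\varphi_K\colon\ch(K)\to\ch(K^*)$ be an embedding as in the definition of $K\to_\theta K^*$. For each child $C$ of $K$, use \eqref{eq:stable} to choose $C^*\subseteq\varphi_K(C)$. Every node contained in $I$ is reached after finitely many steps.

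For $x\in I$ we now have $\{x\}^*=\{e(x)\}$, where $c(x)\leq c(e(x))$. Let $x\neq y$ be in $I$, and let $K$ be the smallest node containing both. Then $x$ and $y$ lie in distinct children $C$ and $C'$ of $K$, while $e(x)\in\varphi_K(C)$ and $e(y)\in\varphi_K(C')$. As $\varphi_K$ is an embedding, $e(x)$ is related to $e(y)$ as $x$ is to $y$. This proves the claim.

\medskip\noindent\emph{Step 2: a minimal bad array.} On $W=T\times(\theta+1)$ put
\begin{align*}
(I,\alpha)\leq(J,\gamma)&\iff \alpha\leq\gamma\text{ and }I\leq_\alpha J,\\
(I,\alpha)\prec(J,\gamma)&\iff \alpha<\gamma\text{ and }I\subseteq J.
\end{align*}
By the properties of the $\leq_\alpha$ noted above, $\leq$ is a quasi-order and $\prec$ is a well-founded strict partial order contained in it. By the claim, $A\mapsto(f(A),\theta)$ is bad. Theorem \ref{thm:mba} gives a minimal bad array $g(A)=(I_A,\alpha_A)$ with $I_A\subseteq f(A)$.

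We cannot have $\alpha_A>\alpha_{A^+}$ for all $A$ in any $[N]^\omega$. So by Theorem \ref{thm:ramsey} we may restrict so that always $\alpha_A\leq\alpha_{A^+}$. Badness now says that $I_A\not\leq_{\alpha_A}I_{A^+}$. Hence there are $\beta_A<\alpha_A$ and a node $K_A\subseteq I_A$ such that $K_A\to_{\beta_A}J$ holds for no node $J\subseteq I_{A^+}$. Choose them as functions of $g(A)$ and $g(A^+)$. Since $K_{A^+}\subseteq I_{A^+}$, we have
\begin{equation}\label{eq:bad}
K_A\not\to_{\beta_A}K_{A^+}\quad\text{for all }A.
\end{equation}
Restrict again so that either every $K_A$ is a singleton or none is.

Suppose that none is. Colour each point $C$ of $\ch(K_A)$ by $(C,\beta_A)\in W$. By \eqref{eq:bad}, $A\mapsto\ch(K_A)$ is then a bad $\KK\her(W)$-array. By Lemma \ref{lem:basic} it has a witness $A\mapsto(C_A,\beta_A)$, with $C_A$ a child of $K_A$. But $(C_A,\beta_A)\prec g(A)$, contrary to the minimality of $g$.

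So $K_A=\{x_A\}$ for all $A$, where $x_A\in f(A)$. By \eqref{eq:bad}, the array $A\mapsto c(x_A)$ is bad, and so it is a witness for $f$.
\end{proof}

\begin{cor}\label{cor:linear}
The class $\ctbl$ of countable linear orders is well-behaved. If $\LL$ is a well-behaved class of linear orders, then so is $\Lbar$.
\end{cor}

\begin{proof}
The dyadic rationals in $(0,1)$ have a decomposition tree whose nodes are the singletons and the sets $(k2^{-n},(k+1)2^{-n})$. Each of the latter has three children, namely its midpoint and its two halves. So $\ctbl\subseteq\Sigma(\{C_3\})\her$.

It follows that $\Sigma(\LL\cup\{C_3\})\her$ contains the finite linear orders as well as $\LL$. It is also closed under sums by Lemma \ref{lem:sums}, because a sum of suborders over a suborder embeds in the corresponding full sum. Hence it contains $\Lbar$. Now apply Lemma \ref{lem:basic} and Theorem \ref{thm:sigma}.
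\end{proof}

\section{Layered partial orders}\label{sec:layers}

\begin{defn}
A \emph{layering} of a partial order $X$ is a family $(D_l)_{l\in L}$ of disjoint, possibly empty, sets with union $X$, indexed by a linear order $L$, such that each $x\in D_l$ has the same relation to all points of $\bigcup_{m>l}D_m$. Let $\LL\ltimes\KK$ be the class of partial orders having a layering with $L\in\LL\her$ and every \emph{layer} $D_l$ in $\KK\her$.
\end{defn}

\begin{lemma}\label{lem:layers}
If $\LL$ and $\KK$ are well-behaved, then so is $\LL\ltimes\KK$.
\end{lemma}

\begin{proof}
Let $f$ be a bad $(\LL\ltimes\KK)(Q)$-array, and fix a layering $(D_l)_{l\in L}$ as above for each value $X$ of $f$. For $x\in X$, let $\tau(x)$ be the relation of $x$ to the points of later layers, or $\perp$ if there are no such points. Let $R$ be the set of the three symbols $<,>,\perp$, ordered by equality, and give $Q\times R$ the product order. Recolour each $x$ by $(c(x),\tau(x))$, and then colour each $l\in L$ by $D_l$. This gives
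\[
\widehat X\in\LL\her\bigl(\KK\her(Q\times R)\bigr).
\]

If $\widehat X\leq\widehat Y$, then $X\leq Y$. Indeed, the embeddings of the individual layers combine to a map $e\colon X\to Y$ which preserves $\tau$ and the order of the layers, and does not decrease $Q$-colours. If $x$ lies in an earlier layer than $y$, then the relation of $x$ to $y$ is $\tau(x)=\tau(e(x))$, which is the relation of $e(x)$ to $e(y)$.

So $A\mapsto\widehat{f(A)}$ is bad. Taking witnesses twice, by Lemma \ref{lem:basic}, we obtain a bad array $A\mapsto(c(x_A),\tau(x_A))$ with $x_A\in f(A)$. Restrict so that its second coordinate is constant. The first coordinate is then a witness for $f$.
\end{proof}

\section{Generalised $\sigma$-scattered partial orders}\label{sec:scattered}

Let $2^{<\omega}$ be the set of finite binary sequences, with $s<t$ when $s$ is a proper initial segment of $t$, and let $-2^{<\omega}$ be its reverse. Let $\Qhat$ be the same set, with $s<t$ when $s$ extends $u0$ and $t$ extends $u1$ for some sequence $u$. Here every sequence extends itself.

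\begin{defn}[McKay \cite{McKay}]\label{def:classes}
The class $\scat$ consists of the non-empty partial orders $X$ such that:
\begin{enumerate}[(i)]
\item every indecomposable suborder of $X$ is isomorphic to a member of $\PP$;
\item every chain of intervals of $X$, ordered by $\supseteq$, has order type in $\Lbar$;
\item none of $2^{<\omega}$, $-2^{<\omega}$, $\Qhat$ embeds in $X$.
\end{enumerate}
A sequence $(X_n)_{n<\omega}$ in $\scat$ is \emph{increasing} if $X_{n+1}=\sum_{p\in X_n}B_n(p)$ for some $B_n(p)\in\scat$. Each $p$ is identified with a point of $B_n(p)$, so that $X_n\subseteq X_{n+1}$. The class $\sscat$ consists of the members of $\scat$ and the unions of increasing sequences.
\end{defn}

In \cite{McKay} the classes $\LL$ and $\PP$ are also taken to be closed under suborders. We shall not need this.

\subsection{Chains of intervals}

Let $\II$ be a maximal chain of intervals of a non-empty partial order $X$. For $J\in\II$, let $J^-$ be the union of the members of $\II$ properly contained in $J$; this is empty or an interval. Put $D_J=J\setminus J^-$. The maximal intervals contained in $D_J$, for $J\in\II$, are the \emph{blocks} of $\II$.

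\begin{lemma}\label{lem:blocks}
With this notation, the following hold.
\begin{enumerate}[(a)]
\item If $J^-=\emptyset$, then $J$ is a singleton.
\item The blocks partition $X$. The quotient has a layering indexed by $(\II,\supseteq)$ in which every layer embeds in an indecomposable suborder of $X$.
\item If an interval $B$ is a proper subset of $D_J$, then some point of $J\setminus B$ is comparable with the points of $B$, and some point of $J\setminus B$ is incomparable with them.
\end{enumerate}
\end{lemma}

\begin{proof}
First note that
\begin{equation}\label{eq:gap}
\text{no interval $K$ satisfies } J^-\subsetneq K\subsetneq J.
\end{equation}
Such a $K$ would be comparable with every member of $\II$, so it would belong to $\II$ and be contained in $J^-$. Part (a) follows by considering a singleton $K\subseteq J$.

(b) The sets $D_J$ are pairwise disjoint. Given $x\in X$, the intersection $J$ of the members of $\II$ containing $x$ is an interval comparable with every member of $\II$. So $J\in\II$ and $x\in D_J$. The union of all intervals $K$ with $x\in K\subseteq D_J$ is the unique block containing $x$. Hence the blocks partition $X$. Take the blocks contained in $D_J$ as the layer with index $J$. All blocks in later layers are contained in $J^-$, so this is a layering of the quotient.

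If $J^-=\emptyset$, then the layer with index $J$ is a single point. Otherwise it is contained in the quotient $P$ of $J$ whose parts are $J^-$ and the blocks in $D_J$. As $P$ embeds in $X$, it suffices to show that $P$ is indecomposable. Let $U$ be the union of an interval of $P$ with at least two elements. By the maximality of the blocks, $U\not\subseteq D_J$. So $U$ properly contains $J^-$, and $U=J$ by \eqref{eq:gap}.

(c) By (a), $J^-\neq\emptyset$. Let $K$ be the set of points of $J\setminus B$ that are related to $B$ as $J^-$ is. Suppose that (c) fails. If no point of $J\setminus B$ is comparable with $B$, then $K=J\setminus B$. If every point of $J\setminus B$ is, then $J$ is the linear sum of the points below $B$, the set $B$ and the points above $B$, and $K$ is the first or the last summand. In either case $K$ and $K\cup B$ are intervals, and $J^-\subseteq K\subsetneq K\cup B\subseteq J$. By \eqref{eq:gap}, $K=J^-$ and $K\cup B=J$. Thus $B=D_J$, a contradiction.
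\end{proof}

\subsection{Pathological partial orders}

Put $\HH=\Lbar\ltimes\PP$, and fix a partial order $X$ satisfying (i) and (ii). Call an interval of $X$ \emph{wild} if it does not belong to $\Sigma(\HH)$. Singletons are not wild.

\begin{lemma}\label{lem:wild}
Let $I$ be a wild interval.
\begin{enumerate}[(a)]
\item Every maximal chain of intervals of $I$ has a wild block.
\item $I$ contains two disjoint wild intervals.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (i), (ii) and Lemma \ref{lem:blocks}(b), $I$ is the sum of the blocks over a member of $\HH$. If no block were wild, then $I$ would not be wild, by Lemma \ref{lem:sums}.

(b) Take a maximal chain $\WW$ of wild intervals contained in $I$, and extend it to a maximal chain $\II$ of intervals of $I$. Let $B\subseteq D_J$ be a wild block of $\II$. Since $B$ is not a singleton, $J^-\neq\emptyset$. So $B$ is disjoint from some member of $\II$, and therefore $B\notin\WW$. By the maximality of $\WW$, some $V\in\WW$ does not contain $B$. Then $V$ does not contain $J$, so $V\subseteq J^-$. Thus $V$ and $B$ are disjoint.
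\end{proof}

\begin{thm}\label{thm:structure}
$\scat\subseteq\Sigma(\Lbar\ltimes\PP)$.
\end{thm}

\begin{proof}
Suppose that $X$ satisfies (i) and (ii) and is wild. We show that (iii) fails. A \emph{fork} in an interval $I$ consists of disjoint wild intervals $B_0,B_1\subseteq I$ and a point $x\in I\setminus(B_0\cup B_1)$, arranged in one of three ways:
\begin{enumerate}[(1)]
\item $x<B_0\cup B_1$ and $B_0\perp B_1$;
\item $x>B_0\cup B_1$ and $B_0\perp B_1$;
\item $x\perp B_0\cup B_1$ and $B_0<B_1$.
\end{enumerate}

Every wild interval $I$ contains a fork. To see this, take a wild block of a maximal chain of intervals of $I$. Applying Lemma \ref{lem:wild}(b) twice, choose a wild interval $B$ properly contained in this block, and then disjoint wild intervals $B_0,B_1\subseteq B$. By Lemma \ref{lem:blocks}(c), $I\setminus B$ has both a point comparable with $B$ and a point incomparable with $B$. If $B_0\perp B_1$, the former gives a fork of kind (1) or (2). Otherwise the latter gives a fork of kind (3), after exchanging $B_0$ and $B_1$ if necessary.

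Choose a wild interval $I_\emptyset$ in which the fewest kinds of fork occur, and fix one kind that does occur. By minimality, this kind occurs in every wild interval contained in $I_\emptyset$. So we can recursively choose, for each finite binary sequence $s$, a fork $(I_{s0},I_{s1},x_s)$ of this kind in $I_s$. Whenever $t$ extends $u$ we have $x_t\in I_u$. Hence $s\mapsto x_s$ is an embedding of $2^{<\omega}$, $-2^{<\omega}$ or $\Qhat$, according as the kind is (1), (2) or (3).
\end{proof}

\subsection{Limits}

In an increasing sequence, the same point may be replaced infinitely often. We collect all these replacements into one layered order.

\begin{lemma}\label{lem:limits}
Let $X=\bigcup_{n<\omega}X_n$, where $X_0\in\KK$ is non-empty, $X_{n+1}=\sum_{p\in X_n}B_n(p)$, and $p\in B_n(p)\in\KK$ for all $n$ and all $p\in X_n$. Then $X\in\Sigma(\ctbl\ltimes\KK)$.
\end{lemma}

\begin{proof}
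Fix $r\in X_0$, and put $X_{-1}=\{r\}$ and $B_{-1}(r)=X_0$. Call $p$ the \emph{parent} of $q$ if $q\in B_n(p)\setminus\{p\}$ for some $n\geq-1$. Each point other than $r$ has exactly one parent, which appears at an earlier stage. So each point has finitely many ancestors. Let $I(p)$ consist of $p$ and its descendants; thus $I(r)=X$.

Suppose that $p$ first appears in $X_n$. Then $I(p)\cap X_n=\{p\}$, and
\[
I(p)\cap X_{m+1}=\bigcup\{B_m(q):q\in I(p)\cap X_m\}\qquad(m\geq n).
\]
By induction, $I(p)\cap X_m$ is an interval of $X_m$ for all $m\geq n$. Hence $I(p)$ is an interval of $X$. The sets $I(p)$ and the singletons therefore form a decomposition tree.

If $|I(p)|>1$, its children are $\{p\}$ and the sets $I(q)$ for which $p$ is the parent of $q$. So $\ch(I(p))$ is isomorphic to the union of the sets
\[
B_n(p)\setminus\{p\},\quad B_{n+1}(p)\setminus\{p\},\quad\dots,\quad\{p\}.
\]
These sets form a layering of type $\omega+1$. Indeed, if $x\in B_m(p)\setminus\{p\}$ and $k>m$, then $x\in X_k\setminus\{p\}$, so $x$ is related to every point of $B_k(p)$ as it is to $p$. Hence $\ch(I(p))\in\ctbl\ltimes\KK$.
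\end{proof}

\begin{thm}[McKay \cite{McKay}]\label{thm:main}
If $\LL$ and $\PP$ are well-behaved, then $\sscat$ is well-behaved.
\end{thm}

\begin{proof}
By Corollary \ref{cor:linear} and Lemma \ref{lem:layers}, $\Lbar\ltimes\PP$ is well-behaved. So $\scat$ is well-behaved, by Theorems \ref{thm:sigma} and \ref{thm:structure}. Using Corollary \ref{cor:linear}, Lemma \ref{lem:layers} and Theorem \ref{thm:sigma} once more, $\Sigma(\ctbl\ltimes\scat)$ is well-behaved. This class contains $\scat$, as a single layer is allowed, and it contains the unions of increasing sequences by Lemma \ref{lem:limits}.
\end{proof}

\section{Corollaries and conclusions}\label{sec:cors}

For countable orders, conditions (ii) and (iii) can be dropped. The next result is from \cite{McKay}, where it is also credited to independent work of Delhomm\'e (cf.\ the preprint \cite{Delhomme}, which we have not seen). It includes Thomass\'e's theorem, where $\PP$ consists of the orders with one or two points.

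\begin{cor}
If $\PP$ is well-behaved, then so is the class of countable partial orders satisfying \textup{(i)}.
\end{cor}

\begin{proof}
Enumerate such an order $X$, which we may take to be non-empty. We build a decomposition tree downwards from $X$. Given a node $I$ with $|I|>1$, let $x$ be its first point in the enumeration, and let its children be the blocks of a maximal chain of intervals of $I$ that contains $\{x\}$. One of these blocks is $\{x\}$, so the $n$th point of $X$ is isolated after at most $n$ steps. Only countably many of the layers in Lemma \ref{lem:blocks}(b) are non-empty, so $\ch(I)\in\ctbl\ltimes\PP$. Thus $X\in\Sigma(\ctbl\ltimes\PP)$, which is well-behaved.
\end{proof}

Condition (ii) is restrictive. Every non-empty subset of an antichain is an interval, so an infinite antichain already has a chain of intervals of type $\mathbb{R}$. It is therefore worth noting that the following condition suffices:
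\begin{enumerate}
\item[(ii$'$)] every interval of $X$ has \emph{some} maximal chain of intervals whose order type under $\supseteq$ is in $\Lbar$.
\end{enumerate}
When $\LL$ contains the class $\On$ of ordinals, every antichain satisfies (ii$'$). For this variant alone we use Nash-Williams' theorem that $\On$ is well-behaved \cite{NW68,Simpson}.

\begin{thm}
Theorem \ref{thm:main} remains true when \textup{(ii)} is replaced by \textup{(ii$'$)} in Definition \ref{def:classes}.
\end{thm}

\begin{proof}
Now call an interval wild if it is not in the well-behaved class $\Sigma(\On\ltimes\HH)$. In each wild interval fix a maximal chain given by (ii$'$). As in Lemma \ref{lem:wild}(a), this chain has a wild block, which is a proper subset by Lemma \ref{lem:blocks}(a). The proofs of Theorems \ref{thm:structure} and \ref{thm:main} then go through once we recover Lemma \ref{lem:wild}(b).

Suppose that a wild interval $I_0$ contains no two disjoint wild intervals. Let $I_{\xi+1}$ be a wild block of $I_\xi$, take intersections at limit stages, and stop at the first $\delta$ for which $I_\delta$ is empty or not wild. For $\xi<\delta$, the blocks of $I_\xi$ other than $I_{\xi+1}$ are not wild. These blocks, together with $I_\delta$ if it is non-empty, partition $I_0$. Grouping them by stage gives a layering of the quotient, indexed by $\delta+1$, with layers in $\HH\her$. By Lemma \ref{lem:sums}, $I_0\in\Sigma(\On\ltimes\HH)$, a contradiction.
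\end{proof}

\end{document}
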